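\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheoremstyle{announce}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{announce}
\newtheorem*{Announce}{}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

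\begin{document}

\title{Complete Curves on Quasi-Projective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a smooth quasi-projective
variety contains a complete curve. To every affine variety $V$ over
$\QQ$ we attach a smooth rational threefold, fibred over an affine
curve, such that the fibres containing a complete curve correspond
bijectively to the rational points of $V$. By the recent negative
solution of Hilbert's tenth problem over $\QQ$, the existence of
complete curves is therefore undecidable in every dimension at least
three. From dimension $100$ on, the classical result over $\ZZ$
suffices.
\end{abstract}
\maketitle

\section*{Introduction}

A basic way to measure how far a variety is from being affine is to
look for its complete subvarieties. For moduli spaces this has been
studied for a long time, see for example \cite{diaz}. The first thing
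to ask about a quasi-projective variety $X$ is whether it contains a
complete curve at all.

For curves of bounded degree, elimination theory gives the answer.
Without such a bound, arithmetic enters. In Hironaka's example
\cite[Example V.5.7.3]{ha}, the existence of a curve that avoids a
blown-up plane cubic depends on integral relations between the centres
of the blow-up. These relations are linear, so they leave room for an
algorithm. Is there one that works for all $X$?

Several neighbouring problems are known to be undecidable,
cf.\ \cite{sampler}. This holds for the existence of sections of a
morphism to $\Aff^1$ by Denef \cite{denef}, and for rational sections
of a morphism to $\PP^2$ by Kim and Roush \cite{kr}. In both cases the
source of the desired map is fixed in advance. A complete curve may
have any genus and any degree, and so all multisections have to be
controlled at once. We know of no earlier result on the decidability
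of this problem.
\medskip

Varieties over $\Qbar$ are irreducible and are given as locally closed
subsets of a projective space. Complete curves are sought over $\CC$.
We begin with the consequences of our construction.

\begin{Announce}[Corollary \ref{undecidable}]
Let $d\geq3$. No algorithm decides whether a smooth rational
quasi-projective variety of dimension $d$ over $\Qbar$ contains a
complete curve.
\end{Announce}

\begin{Announce}[Corollary \ref{divisor}]
No algorithm decides whether an effective divisor on a smooth
projective rational threefold over $\Qbar$ meets every curve.
\end{Announce}

\begin{Announce}[Corollary \ref{nobound}]
The least degree of a complete curve on a smooth quasi-projective
threefold, if there is such a curve, admits no bound that is
computable from the equations of the threefold.
\end{Announce}

These three statements use the unsolvability of Hilbert's tenth problem
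over $\QQ$, which is proved in the recent preprint \cite{openai}, see
also \cite{sun27}. The geometric theorem behind them does not depend
on this input.

\begin{Announce}[Theorem \ref{main}]
From the equations of an affine algebraic set $V$ over $\QQ$ one can
compute a smooth rational quasi-projective threefold $X$ over $\Qbar$
and a smooth morphism $X\to U$ to an open subset of $\Aff^1$, such
that the points $c\in U(\CC)$ whose fibre contains a complete curve
are in bijection with $V(\QQ)$.
\end{Announce}

A second construction produces varieties of larger dimension, but it
detects integral points. It yields undecidability without appeal to
\cite{openai}.

\begin{Announce}[Theorem \ref{integral}]
Let $d\geq100$. No algorithm decides whether a smooth quasi-projective
variety of dimension $d$ over $\Qbar$ contains a complete curve.
\end{Announce}

The problem is trivial in dimension one. We do not settle it in
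dimension two, see Question \ref{surfaces}.
\medskip

The proof of Theorem \ref{main} has two parts.
\begin{itemize}
\item We construct surfaces over $\PP^1$ in which a complete curve is
an algebraic function with prescribed polar parts. Summing the
conjugates of this function gives two linear equations for the
proportions of its branches of each type. In a suitable range, these
equations are the only obstruction.
\item We compress an arbitrary Diophantine system into two linear
equations that depend on one complex parameter. A rational point with
many coordinates is then recorded by a single algebraic number.
\end{itemize}

Our surfaces are modelled on those of Danielewski, cf.\
\cite{fieseler}. Complete curves in open surfaces of this kind occur
as spectral curves of meromorphic Higgs fields \cite{ddp}, and our
two equations are a variant of the trace condition in the additive
Deligne--Simpson problem \cite{cb}. The second construction combines
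additive torsors as in Serre's example \cite[Example VI.3.2]{ample}
with the device, familiar from \cite{denef}, of representing integers
by an elliptic curve of rank one.
\medskip

Section \ref{sec:surfaces} treats the surfaces and Section
\ref{sec:equations} the equations. In Section \ref{sec:threefold} we
put them together and derive the corollaries. Section
\ref{sec:integral} contains the second construction, and Section
\ref{sec:examples} gives examples.

\section{Open surfaces and their complete curves}
\label{sec:surfaces}

We fix distinct complex numbers $a_1,\dots,a_n$, non-zero complex
numbers $\rho_1,\dots,\rho_n$ and two further complex numbers
$b_1,b_2$. With $x$ the coordinate on $\PP^1$, we put
$$
h:=\prod_{j=1}^n(x-a_j),\qquad
R:=h\cdot\sum_{j=1}^n\frac{\rho_j}{x-a_j},\qquad
b:=\frac{b_1}{x}+\frac{b_2}{x^2}.
$$
Then $R$ is a polynomial and $R(a_j)=\rho_jh'(a_j)\neq0$. Consider the
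affine surfaces
$$
Y':=\{(x,w,z)\in\Aff^3\mid hz=w(w-R)\},\qquad
Y'':=(\PP^1-\{0,a_1,\dots,a_n\})\times\Aff^1 .
$$
Over $\{h\neq0\}$ the surface $Y'$ is a trivial $\Aff^1$-bundle with
fibre coordinate $y:=w/h$. We write $v$ for the fibre coordinate of
$Y''$.

\begin{Definition}\label{defY}
The surface $Y=Y(a,\rho,b)$ is obtained by gluing $Y'$ and $Y''$ over
$\Aff^1-\{0,a_1,\dots,a_n\}$ via $v=x^3(y-b)$.
\end{Definition}

The morphism $x:Y\to\PP^1$ is affine and of finite type, so $Y$ is
quasi-projective. Also, $Y$ is smooth. Indeed, the derivative of
$hz-w(w-R)$ with respect to $z$ is $h$. At a point with $h=0$ we have
$w\in\{0,R\}$, and the derivative with respect to $w$ is $\pm R\neq0$.

We abbreviate
$$
y_j:=y-\frac{\rho_j}{x-a_j}.
$$

\begin{Lemma}\label{local}
Let $B$ be a smooth connected projective curve and let $x,y\in\CC(B)$
with $x$ non-constant. The rational map $(x,y):B\dashrightarrow Y$ is
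a morphism if and only if
\begin{enumerate}
\item $y$ is regular wherever $x\notin\{a_1,\dots,a_n,\infty\}$,
\item at each point with $x=a_j$, one of $y$ and $y_j$ is regular, and
\item $x^3(y-b)$ is regular at each pole of $x$.
\end{enumerate}
Every complete curve in $Y$ is the image of such a morphism.
\end{Lemma}

\begin{proof}
Conditions (1) and (3) express the regularity of the fibre coordinates
$y$ and $v$. At a point with $x=a_j$ we have to compare (2) with the
regularity of $w$ and $z$. There, $y_j$ and $y-R/h$ differ by a regular
function, and
$$
w=hy=R+h\cdot(y-R/h),\qquad z=(w-R)\cdot y=w\cdot(y-R/h).
$$
So (2) implies that $w$ and $z$ are regular. Conversely, let $w$ and
$z$ be regular. Since $R$ is a unit at our point, so is one of $w-R$
and $w$. Hence $y$ or $y-R/h$ is regular.

The fibres of $Y\to\PP^1$ are affine. Thus $x$ is non-constant on every
complete curve, and we may take its normalisation as $B$.
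\end{proof}

\subsection*{The trace condition}

For $\mu=(\mu_1,\dots,\mu_n)\in\QQ^n$ we consider the equations
\begin{equation}\label{trace}
\sum_{j=1}^n\mu_j\rho_j=b_1,\qquad
\sum_{j=1}^n\mu_j\rho_ja_j=b_2 .
\end{equation}

\begin{Proposition}\label{necessary}
If $Y$ contains a complete curve of degree $N$ over $\PP^1$, then
\eqref{trace} has a solution with $N\mu_j\in\{0,1,\dots,N\}$ for all
$j$.
\end{Proposition}

\begin{proof}
Let $B$ be the normalisation of the curve. Let $m_j$ be the sum of the
ramification indices of $x$ at those points over $a_j$ where $y_j$ is
regular. The trace from $\CC(B)$ to $\CC(x)$ is the sum of the local
traces, and these preserve regularity. By Lemma \ref{local}, the
function $\Tr(y)$ has polar part $m_j\rho_j/(x-a_j)$ at $a_j$ and no
other finite poles, and it equals $Nb+O(x^{-3})$ at infinity. In
particular it vanishes at infinity, and so
$$
\Tr(y)=\sum_{j=1}^n\frac{m_j\rho_j}{x-a_j}.
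$$
Comparing the coefficients of $x^{-1}$ and $x^{-2}$ gives \eqref{trace}
for $\mu_j=m_j/N$.
\end{proof}

\subsection*{The existence of curves}

The higher symmetric functions of the branches of $y$ could impose
further conditions. We now show that they do not, provided the $\mu_j$
stay away from $0$ and $1$.

\begin{Proposition}\label{sufficient}
Let $n\geq9$. If \eqref{trace} has a rational solution with
$\frac13\leq\mu_j\leq\frac23$ for all $j$, then $Y$ contains a complete
curve.
\end{Proposition}

\begin{proof}
We write $\mu_j=m_j/N$ with positive integers $m_j$ and $N$, and treat
$y$ as an indeterminate. For $\sigma$ in
$\Sigma:=\{a_1,\dots,a_n,\infty\}$ let $\OO_\sigma\subset\CC(x)$ be the
local ring. We define monic polynomials $G_\sigma$ of degree $N$ and
$\OO_\sigma$-submodules $M_\sigma$ of $\CC(x)[y]$ by
\begin{align*}
G_{a_j}&:=y^{N-m_j}y_j^{m_j}, &
M_{a_j}&:=\langle\,y^\alpha y_j^\beta\mid 0\leq\alpha\leq N-m_j,\
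0\leq\beta\leq m_j,\ \alpha+\beta<N\,\rangle,\\
G_\infty&:=(y-b)^N, &
M_\infty&:=\langle\,x^{-3i}(y-b)^{N-i}\mid1\leq i\leq N\,\rangle .
\end{align*}

First, we show that it suffices to find a monic $F\in\CC[x,1/h][y]$ of
degree $N$ with
\begin{equation}\label{goal}
F\in G_\sigma+M_\sigma\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
Adjoin a root $y$ of $F$ to $\CC(x)$ and let $B$ be the corresponding
smooth projective curve. Condition (1) of Lemma \ref{local} holds since
$y$ is integral over $\CC[x,1/h]$. Multiplying $F$ by $x^{3N}$ shows
that $x^3(y-b)$ is integral over $\OO_\infty$, which is (3). Suppose
that both $y$ and $y_j$ had a pole at a point over $a_j$. Then
$G_{a_j}$ would have a pole of strictly larger order than every
generator of $M_{a_j}$, and $F(y)$ could not vanish. This proves (2),
and the image of $B$ is a complete curve.

Next, we determine which leading coefficients are available in
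$M_{a_j}$. Put $\ell_1:=0$ and $\ell_i:=\lceil i/3\rceil$ for
$2\leq i\leq N$. We claim that $M_{a_j}$ contains a polynomial of
degree $N-i$ with leading coefficient $(x-a_j)^{-\ell_i}$. For
$\ell=\ell_i$ we have
$$
2\ell\leq i,\qquad \ell\leq m_j,\qquad \ell\leq N-m_j .
$$
The first inequality is immediate for $i\leq3$ and follows from
$\ell\leq(i+2)/3$ for $i\geq4$. The other two hold because $m_j$ and
$N-m_j$ are integers not smaller than $N/3$. Hence there are integers
$0\leq\alpha\leq N-m_j-\ell$ and $0\leq\beta\leq m_j-\ell$ with
$\alpha+\beta=N-i$. Now
$$
(y-y_j)^\ell\,y^\alpha y_j^\beta
=\frac{\rho_j^\ell}{(x-a_j)^\ell}\,y^\alpha y_j^\beta .
$$
The binomial expansion of the left hand side lies in $M_{a_j}$, since
$N-i+\ell<N$. As $\rho_j\neq0$, the claim follows.

Finally, we construct
$F_i=y^N+f_1y^{N-1}+\dots+f_iy^{N-i}$ with coefficients in $\CC[x,1/h]$
such that, for every $\sigma\in\Sigma$, the difference $F_i-G_\sigma$
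is congruent modulo $M_\sigma$ to a polynomial of degree less than
$N-i$. We start from $F_0=y^N$. Given $F_{i-1}$, there are
$\gamma_\sigma\in\CC(x)$ with
$$
F_{i-1}-G_\sigma\equiv\gamma_\sigma y^{N-i}
+(\text{terms of lower degree})\pmod{M_\sigma}.
$$
By the claim and the definition of $M_\infty$, it is enough to find
$f_i\in\CC[x,1/h]$ with
\begin{equation}\label{ml}
\ord_{a_j}(f_i+\gamma_{a_j})\geq-\ell_i\quad(1\leq j\leq n),\qquad
\ord_\infty(f_i+\gamma_\infty)\geq3i .
\end{equation}
For $i=1$ we may take $\gamma_{a_j}=m_j\rho_j/(x-a_j)$ and
$\gamma_\infty=Nb$. Then $f_1=-\sum_jm_j\rho_j/(x-a_j)$ satisfies
\eqref{ml} because of \eqref{trace}. For $i\geq2$ the obstruction to
solving \eqref{ml} lies in
$$
H^1\bigl(\PP^1,\ \OO(\ell_i[a_1]+\dots+\ell_i[a_n]-3i[\infty])\bigr).
$$
This group vanishes, as the divisor has degree $n\ell_i-3i\geq0$. The
polynomial $F:=F_N$ satisfies \eqref{goal}.
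\end{proof}

\begin{Remark}\label{pencil}
The line bundle in the last step has a non-zero section $f$. So
$F+\lambda f$ satisfies \eqref{goal} for all $\lambda\in\CC$, and the
complete curves cover a dense open subset of $Y$.
\end{Remark}

\section{Two linear equations with one parameter}
\label{sec:equations}

Let $V\subseteq\Aff^d$ be an algebraic set defined by polynomials over
$\QQ$. We may assume $d\geq2$. Proposition \ref{sufficient} only sees
bounded solutions, so we first move $V(\QQ)$ into a cube.

\begin{Lemma}\label{normalform}
One can compute polynomials $q_1,\dots,q_s\in\QQ[t_1,\dots,t_r]$ of
degree at most two, with $r\geq3$, and a rational point $o$ of their
zero set $W$ such that
\begin{enumerate}
\item $W(\QQ)-\{o\}$ is in bijection with $V(\QQ)$, and
\item $W(\QQ)\subseteq[-1,1]^r-\{0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stereographic projection $\pi(\xi)=(\xi_1,\dots,\xi_d)/(1-\xi_0)$
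maps the rational points of the sphere $\xi_0^2+\dots+\xi_d^2=1$ other
than $(1,0,\dots,0)$ bijectively to $\QQ^d$. We replace each equation
$\varphi$ of $V$ by the polynomial
$(1-\xi_0)^{1+\deg\varphi}\varphi(\pi(\xi))$ and add the equation of
the sphere. The rational solutions of the new system are
$(1,0,\dots,0)$ and the points of $\pi^{-1}(V(\QQ))$.

Let $e\geq2$ bound the degrees of the new equations. We introduce a
coordinate $t_i$ for each monomial in $\xi$ of degree between $1$ and
$e$. For each such monomial of degree at least two we choose a
factorisation into non-constant monomials and impose the corresponding
equation $t_i=t_jt_k$. The previous equations become linear in the
$t_i$. This defines $W$, and $o$ is the point that corresponds to
$(1,0,\dots,0)$. On the real sphere all monomials have absolute value
at most one, and the $\xi_i$ do not all vanish.
\end{proof}

We choose distinct primes $p_0,p_1,p_2>r+s$ and put
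$$
\theta:=2^{1/p_0},\qquad\eta_1:=2^{1/p_1},\qquad\eta_2:=2^{1/p_2},
\qquad k:=\QQ(\theta).
$$
The field $k(\eta_1,\eta_2)$ has degree $p_0p_1p_2$ over $\QQ$. Thus
$\theta,\dots,\theta^r$ are linearly independent over $\QQ$, the
products $\eta_1^\alpha\eta_2^\beta$ with $0\leq\alpha,\beta\leq r+s$
are linearly independent over $k$, and $k(\eta_1)\cap k(\eta_2)=k$. In
particular, the map
$$
\kappa:\QQ^r\to k,\qquad t\mapsto t_1\theta+\dots+t_r\theta^r
$$
is injective.

We introduce unknowns $u_i$ and $u_{ij}=u_{ji}$ for $1\leq i,j\leq r$.
There are $n:=r+r(r+1)/2\geq9$ of them, and we use $\nu$ for an index
of either kind. Let $\tilde q_l(u)$ be the polynomial of degree at most
one that arises from $q_l$ on replacing the monomials $t_i$ and
$t_it_j$ by $u_i$ and $u_{ij}$. With one more variable $c$ we set
$$
e_0:=\sum_{j=1}^r\theta^ju_j-c,\qquad
e_i:=\sum_{j=1}^r\theta^ju_{ij}-cu_i,\qquad
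e_{r+l}:=\tilde q_l(u)
$$
for $1\leq i\leq r$ and $1\leq l\leq s$. We collect these expressions
in
\begin{equation}\label{phi}
\Phi(u,c,T):=\sum_{i=0}^{r+s}e_iT^i
=g(c,T)+\sum_\nu g_\nu(c,T)\,u_\nu ,
\end{equation}
which defines polynomials $g,g_\nu\in k[c,T]$.

\begin{Proposition}\label{encode}
Let $u\in\QQ^n$ and $c\in\CC$, and put $t:=(u_1,\dots,u_r)$. Then
$$
\Phi(u,c,\eta_1)=\Phi(u,c,\eta_2)=0
$$
holds if and only if $t\in W(\QQ)$, $c=\kappa(t)$ and $u_{ij}=u_iu_j$
for all $i,j$.
\end{Proposition}

\begin{proof}
The latter conditions make all $e_i$ vanish. Conversely, assume the two
equations. For $\varepsilon=1,2$ the expression
$\Phi(u,c,\eta_\varepsilon)$ is linear in $c$ with coefficients in
$k(\eta_\varepsilon)$. The coefficient of $c$ is
$-(1+\sum_iu_i\eta_\varepsilon^i)$, which is not zero. Hence $c$ lies
in $k(\eta_1)\cap k(\eta_2)=k$.

Now all $e_i$ lie in $k$, and so $\sum_ie_i\eta_1^i=0$ forces them to
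vanish. From $e_0=0$ we get $c=\kappa(t)$. For $1\leq i\leq r$ the
equation $e_i=0$ then reads $\sum_j\theta^j(u_{ij}-u_iu_j)=0$, which
gives $u_{ij}=u_iu_j$. Finally, $q_l(t)=e_{r+l}=0$.
\end{proof}

The next lemma will ensure that the relevant surfaces are defined.

\begin{Lemma}\label{nondegenerate}
Let $c\in k$ be non-zero. Then $g_\nu(c,\eta_1)\neq0$ for all $\nu$,
and the $n$ quotients $g_\nu(c,\eta_2)/g_\nu(c,\eta_1)$ are distinct.
\end{Lemma}

\begin{proof}
We regard the $g_\nu$ as elements of $k[T]$ of degree at most $r+s$.
Modulo $T^{r+1}$ we have
$$
g_i\equiv\theta^i-cT^i,\qquad g_{ii}\equiv\theta^iT^i,\qquad
g_{ij}\equiv\theta^jT^i+\theta^iT^j\quad(i\neq j).
$$
The sets of exponents $\{0,i\}$, $\{i\}$ and $\{i,j\}$ are non-empty
and pairwise different. So the $g_\nu$ are non-zero and no two of them
are proportional. For $\nu\neq\nu'$ the polynomials $g_\nu(T_1)$ and
$g_\nu(T_1)g_{\nu'}(T_2)-g_\nu(T_2)g_{\nu'}(T_1)$ are therefore
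non-zero. They have degree at most $r+s$ in each variable, and hence do
not vanish at $(\eta_1,\eta_2)$.
\end{proof}

\section{The threefold}
\label{sec:threefold}

We now let the surfaces of Section \ref{sec:surfaces} vary with the
parameter $c$.

\begin{Theorem}\label{main}
From the equations of an affine algebraic set $V$ over $\QQ$ one can
compute a smooth rational quasi-projective threefold $X$ over $\Qbar$
and a smooth morphism $X\to U$ to an open subset of $\Aff^1$, such
that the points $c\in U(\CC)$ whose fibre contains a complete curve
are in bijection with $V(\QQ)$.

In particular, $X$ contains a complete curve if and only if
$V(\QQ)\neq\emptyset$.
\end{Theorem}

\begin{proof}
With the notation of Section \ref{sec:equations} we define rational
functions of $c$ by
$$
\rho_\nu:=g_\nu(c,\eta_1),\qquad
a_\nu:=\frac{g_\nu(c,\eta_2)}{g_\nu(c,\eta_1)},\qquad
b_\varepsilon:=\frac12\sum_\nu g_\nu(c,\eta_\varepsilon)
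-\frac16\,g(c,\eta_\varepsilon)\quad(\varepsilon=1,2).
$$
Let $U\subset\Aff^1$ be the open set where the $\rho_\nu$ are non-zero,
the $a_\nu$ are distinct and $c\neq\kappa(o)$. By Lemma
\ref{normalform} and Lemma \ref{nondegenerate}, it contains $\kappa(t)$
for all $t\in W(\QQ)-\{o\}$.

We carry out the gluing of Definition \ref{defY} over $U$. The first
chart is the hypersurface $hz=w(w-R)$ in $U\times\Aff^3$. The second is
$\Omega\times\Aff^1$, where $\Omega$ is the complement in
$U\times\PP^1$ of the sections $x=0$ and $x=a_\nu$. The result $X$ is
affine and of finite type over $U\times\PP^1$, hence quasi-projective.
The computation after Definition \ref{defY} shows that $X\to U$ is
smooth of relative dimension two. The functions $(c,x,y)$ identify a
dense open subset of $X$ with an open subset of $\Aff^3$. Thus $X$ is a
smooth rational threefold. Its charts are explicit, and an embedding
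into a projective space can be found by exhaustive search.

Fix $c\in U(\CC)$. The substitution $u_\nu=6\mu_\nu-3$ turns
\eqref{phi} into
$$
\Phi(u,c,\eta_1)=6\Bigl(\sum_\nu\mu_\nu\rho_\nu-b_1\Bigr),\qquad
\Phi(u,c,\eta_2)=6\Bigl(\sum_\nu\mu_\nu\rho_\nu a_\nu-b_2\Bigr).
$$
So the equations \eqref{trace} for the fibre $X_c$ are those of
Proposition \ref{encode}.

If $X_c$ contains a complete curve, they have a rational solution by
Proposition \ref{necessary}. Proposition \ref{encode} gives
$c=\kappa(t)$ with $t\in W(\QQ)$, and $t\neq o$ because $c\in U$.

Conversely, let $t\in W(\QQ)-\{o\}$ and $c=\kappa(t)$. Then $u_i=t_i$,
$u_{ij}=t_it_j$ is a solution, and $|u_\nu|\leq1$ by Lemma
\ref{normalform}. Hence $\frac13\leq\mu_\nu\leq\frac23$, and $X_c$
contains a complete curve by Proposition \ref{sufficient}.

Since $\kappa$ is injective, we obtain the bijection. The last
assertion holds because $U$ is affine, so that every complete curve of
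$X$ lies in a fibre.
\end{proof}

The corollaries rest on the following result, which we quote.

\begin{Theorem}[\cite{openai}]\label{h10q}
No algorithm decides whether a polynomial with integer coefficients, in
an arbitrary number of variables, has a rational zero.
\end{Theorem}

\begin{Corollary}\label{undecidable}
Let $d\geq3$. No algorithm decides whether a smooth rational
quasi-projective variety of dimension $d$ over $\Qbar$ contains a
complete curve.
\end{Corollary}

\begin{proof}
For $X$ as in Theorem \ref{main}, the variety $X\times\Aff^{d-3}$
contains a complete curve if and only if $V(\QQ)\neq\emptyset$. Now
apply Theorem \ref{h10q}.
\end{proof}

\begin{Corollary}\label{divisor}
No algorithm decides whether an effective divisor on a smooth
projective rational threefold over $\Qbar$ meets every curve.
\end{Corollary}

\begin{proof}
By resolution of singularities, $X$ is isomorphic to $\overline X-D$
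for a smooth projective threefold $\overline X$ and an effective
divisor $D$. Such a pair and such an isomorphism can be found by
exhaustive search. The divisor $D$ meets every curve if and only if $X$
contains no complete curve.
\end{proof}

\begin{Corollary}\label{nobound}
No algorithm computes, for every smooth locally closed threefold
$X\subset\PP^M$ over $\Qbar$, an integer $e\geq1$ with the following
property: if $X$ contains a complete curve, then it contains one of
degree at most $e$.
\end{Corollary}

\begin{proof}
A curve of degree at most $e$ is the common zero set of the forms of
degree $e$ that vanish on it. So, given such an $e$, the threefold $X$
contains a complete curve if and only if there is a linear space of
forms of degree $e$ whose zero set lies in $X$ and meets every
hyperplane. This is a first-order statement over $\CC$, and quantifier
elimination decides it. That contradicts Corollary \ref{undecidable}.
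\end{proof}

For a single surface the equations \eqref{trace} are linear. All the
non-linearity comes from the parameter $c$, so our method does not
reach dimension two.

\begin{Question}\label{surfaces}
Is it decidable whether a smooth quasi-projective surface over $\Qbar$
contains a complete curve?
\end{Question}

\section{Integral points}
\label{sec:integral}

This section is independent of the previous ones. Let $E$ be the
elliptic curve $y^2+y=x^3-x$. The group $E(\QQ)$ is infinite cyclic
with generator $P=(0,0)$, see \cite[curve 37A]{cremona}. The
$j$-invariant $2^{12}3^3/37$ is not an integer, so
$\End(E_\CC)=\ZZ$.

We identify $E$ with $\Pic^0(E)$ via $Q\mapsto L_Q:=\OO_E([Q]-[0])$ and
fix a non-zero class $\epsilon\in H^1(E,\OO_E)$. A morphism $f:B\to E$
from a smooth connected projective curve induces a homomorphism
$f^*:E\to\Pic^0(B)$, whose derivative is the pull-back on $H^1(\OO)$.
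It is zero if $f$ is constant and has finite kernel otherwise.

\begin{Lemma}\label{slope}
Let $f,f':B\to E$ be morphisms with $f$ non-constant, and assume
$f'^*\epsilon=c\cdot f^*\epsilon$ for some $c\in\CC$. Then $c=m/N$ with
integers $m$ and $N\neq0$, and $Nf'^*=mf^*$ as homomorphisms from $E$
to $\Pic^0(B)$.
\end{Lemma}

\begin{proof}
If $c=0$, then $f'^*=0$. Otherwise the images of $f^*$ and $f'^*$ are
elliptic curves with the same tangent line at the origin, and so they
coincide. Hence $(f^*)^{-1}\circ f'^*$ is an element of
$\End(E_\CC)\otimes\QQ=\QQ$. It acts on the tangent line as $c$.
\end{proof}

Let $\varphi\in\ZZ[c_1,\dots,c_r]$. We define $S\subset\Aff^{3r}$ by
the conditions
$$
\varphi(c_1,\dots,c_r)=0,\qquad
Q_i:=(c_{r+i},c_{2r+i})\in E\quad(1\leq i\leq r).
$$
Let $A:=E^{3r+1}$, with projections $\pi_0,\dots,\pi_{3r}$. Let
$Z\to S\times A$ be the torsor under $\GG_a^{3r}\times\GG_m^r$ that is
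given by the classes and line bundles
\begin{equation}\label{classes}
\pi_i^*\epsilon-c_i\,\pi_0^*\epsilon\quad(1\leq i\leq3r),\qquad
\pi_0^*L_{Q_i}\otimes\pi_i^*L_P^{-1}\quad(1\leq i\leq r).
\end{equation}
Here $L_{Q_i}$ denotes the line bundle on $S\times E$ attached to the
section $Q_i$. The scheme $Z$ is smooth over $S$ and quasi-projective,
and its dimension is at most $2r+(3r+1)+4r=9r+1$.

\begin{Proposition}\label{integerpoints}
There is a complete curve in $Z$ if and only if $\varphi$ has a zero in
$(\ZZ-\{0\})^r$.
\end{Proposition}

\begin{proof}
Since $S$ is affine and $Z\to S\times A$ is an affine morphism, a
complete curve exists if and only if there are a point $c\in S(\CC)$
and a non-constant morphism $(f_0,\dots,f_{3r}):B\to A$ from a smooth
connected projective curve that trivialises the data \eqref{classes}
at $c$. The latter means
$$
f_i^*\epsilon=c_i\,f_0^*\epsilon\quad(1\leq i\leq3r),\qquad
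f_0^*(Q_i)=f_i^*(P)\quad(1\leq i\leq r).
$$

Assume that these equations hold. If $f_0$ were constant, then all
$f_i$ would be. So Lemma \ref{slope} applies and shows
$c\in\QQ^{3r}$. Thus $Q_i$ is a non-zero point of $E(\QQ)$, say
$Q_i=n_iP$. For $i\leq r$ write $c_i=m/N$ as in the lemma. Then
$$
f_0^*(Nn_iP)=Nf_i^*(P)=f_0^*(mP).
$$
As $f_0^*$ has finite kernel and $P$ has infinite order, $c_i=n_i$ is a
non-zero integer.

Conversely, let $c_1,\dots,c_r$ be non-zero integers with
$\varphi(c_1,\dots,c_r)=0$. The points $Q_i:=c_iP$ complete them to a
point $c\in S(\QQ)$. Let $N$ be a common denominator of its
coordinates. Then $B=E$, $f_0=[N]$ and $f_i=[Nc_i]$ satisfy the
equations.
\end{proof}

\begin{Theorem}\label{integral}
Let $d\geq100$. No algorithm decides whether a smooth quasi-projective
variety of dimension $d$ over $\Qbar$ contains a complete curve.
\end{Theorem}

\begin{proof}
By Sun's refinement \cite{sun11} of the theorem of Davis, Putnam,
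Robinson and Matiyasevich, no algorithm decides whether a polynomial in
$11$ variables over $\ZZ$ has an integral zero. Setting each subset of
the variables equal to zero, we reduce this question to finitely many
questions about zeros in $(\ZZ-\{0\})^r$ with $r\leq11$.

For each of them we construct $Z$, which has dimension at most $100$.
We partition $S$ effectively into finitely many smooth irreducible
locally closed subsets over $\Qbar$. Their preimages in $Z$ are smooth
quasi-projective varieties, and every complete curve of $Z$ lies in one
of them. After multiplying by affine spaces, they have dimension $d$.
Now Proposition \ref{integerpoints} finishes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection*{Curves of unbounded degree}

Let $n=9$, $a_j=j$ and $\rho_j=2^{(j-1)/9}$. For $c\in\CC$ we put
$$
b_1=c\sum_j\rho_j,\qquad b_2=c\sum_j\rho_ja_j .
$$
The surfaces $Y(a,\rho,b)$ form a smooth threefold $X\to\Aff^1$.

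\begin{Proposition}
The fibre $X_c$ contains no complete curve if $c\notin\QQ$. If
$c\in\QQ\cap[\frac13,\frac23]$, then it contains complete curves, and
the degree over $\PP^1$ of each of them is divisible by the denominator
of $c$.
\end{Proposition}

\begin{proof}
A rational solution of \eqref{trace} satisfies
$$
\Bigl(\sum_j\mu_j\rho_j\Bigr)\Bigl(\sum_j\rho_ja_j\Bigr)
=\Bigl(\sum_j\mu_j\rho_ja_j\Bigr)\Bigl(\sum_j\rho_j\Bigr).
$$
We claim that this forces all $\mu_j$ to be equal. Put
$\tau:=2^{1/9}$, so that $\rho_j=\tau^{j-1}$. Then
$\sum_j\rho_j=1/(\tau-1)$ and
$(\tau-1)\sum_jj\rho_j=18-\sum_j\rho_j$. The displayed equation becomes
$$
\sum_j\mu_j\tau^{j-1}=(\tau-1)\sum_j(18-j)\mu_j\tau^{j-1}.
$$
For $2\leq j\leq9$, comparing the coefficients of $\tau^{j-1}$ gives
$(19-j)\mu_j=(19-j)\mu_{j-1}$, which proves the claim.

By \eqref{trace}, the common value of the $\mu_j$ is $c$. Conversely,
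$\mu=(c,\dots,c)$ is a rational solution whenever $c\in\QQ$. The
assertions now follow from Proposition \ref{necessary} and Proposition
\ref{sufficient}.
\end{proof}

By Remark \ref{pencil}, the complete curves are Zariski dense in this
threefold. Still, none of them passes through a very general point.

\subsection*{Reduction modulo primes}

Definition \ref{defY} makes sense over every algebraically closed
field. The proof of Proposition \ref{sufficient} only needs integers
$N\geq2$ and $m_j$ with $N/3\leq m_j\leq2N/3$ such that
$\sum_jm_j\rho_j=Nb_1$ and $\sum_jm_j\rho_ja_j=Nb_2$ hold in that
field. In characteristic $p$ we can always take $N=2p$ and $m_j=p$.

Hence every threefold of Theorem \ref{main} acquires complete curves
modulo almost all primes. For $V=\emptyset$ it has none in
characteristic zero.

\end{document}
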